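\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of stability of determination of a Riemann surface from its DN map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Belishev and Korikov states that the conformal class of a bordered surface of given genus depends continuously, in the Teichm\"uller distance, on its Dirichlet-to-Neumann operator $\Lambda:H^1\to L_2$. We give a short proof. The perturbed surface is mapped conformally into an extension of the unperturbed one, and an explicit formula then carries the unperturbed surface onto the image. The resulting diffeomorphism fixes the boundary pointwise and has dilatation $1+O(\|\Lambda-\Lambda'\|_{H^1\to L_2})$.
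\end{abstract}

\noindent{\bf Key words:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, Teichm\"uller distance, quasi-conformal extension.

\section*{Introduction}

\subsubsection*{Two-dimensional EIT problem}

$\bullet$\ By a {\it surface} we mean a compact connected oriented $C^\infty$-smooth two-dimensional Riemannian manifold $(M,g)$ whose boundary is a circle. All surfaces to be compared have the same boundary $\Gamma$ and induce on it the same orientation and length element $dl$. The {\it Dirichlet-to-Neumann operator} (DN map) is $\Lambda f:=\partial_\nu u^f|_\Gamma$, where $u^f$ is the harmonic extension of $f$ to $M$ and $\nu$ is the outward normal. Electric impedance tomography (EIT) asks what $\Lambda$ tells about the surface.

Let $[(M,g)]$ be the class of $(M,g)$ modulo conformal diffeomorphisms that fix $\Gamma$ pointwise. Lassas and Uhlmann \cite{LU} proved that $\Lambda$ determines exactly this class. Other proofs are due to Belishev \cite{B} and to Henkin and Michel \cite{HM}.
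\smallskip

$\bullet$\ Surfaces of different genus can have arbitrarily close DN maps \cite{ZNS}, so in questions of stability the genus $m\ge0$ is kept fixed. Under this condition, Belishev and Korikov studied first the Hausdorff distance between holomorphic images of two surfaces in $\mathbb C^n$ \cite{BKstab}, and then the Teichm\"uller distance between their classes \cite{BK}. The main theorem of \cite{BK} is the continuity of $\Lambda\mapsto[(M,g)]$. Korikov \cite{K} developed their scheme further, obtaining a Lipschitz estimate and treating non-orientable surfaces. The related question of perturbing the algebra of holomorphic functions on a bordered surface was studied by Rochberg \cite{R}.

In \cite{BK}, the two images in $\mathbb C^n$ are compared chart by chart, through estimates of Cauchy-type integrals up to the boundary. A map between them is then assembled over three zones from nearest-point projections and semi-geodesic coordinates. The starting point is an estimate of the traces of holomorphic functions in the norms $C^k(\Gamma)$, which goes back to \cite{BKstab}.

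\subsubsection*{Teichm\"uller metric}

$\bullet$\ An orientation preserving diffeomorphism $q:M\to M'$ has, in holomorphic coordinates, the Beltrami quotient $\mu_q=q_{\bar z}/q_z$. Its dilatation and the Teichm\"uller distance are
$$
K(q):=\sup_M\frac{1+|\mu_q|}{1-|\mu_q|},\qquad
{\rm d}_T([(M,g)],[(M',g')]):=\frac12\log\inf_qK(q).
$$
The infimum is taken over all such $q$ in \cite{BK}, and over those fixing $\Gamma$ pointwise in \cite{K}. Our proof covers both definitions.

\subsubsection*{Main result}

$\bullet$\ Fix a surface $(M,g)$ of genus $m$. Let $\mathbb M_t$ be the set of surfaces $(M',g')$ of genus $m$ whose DN maps obey $\|\Lambda-\Lambda'\|_{H^1(\Gamma)\to L_2(\Gamma)}\le t$.

\begin{theorem}\label{MT}
There are $t_0,c>0$, depending only on $(M,g)$, with the following property. For $t\le t_0$ and any $(M',g')\in\mathbb M_t$, there is an orientation preserving diffeomorphism $q:M\to M'$ with $q|_\Gamma={\rm id}$ and $K(q)\le1+ct$. In particular,
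$$
\sup_{(M',g')\in\mathbb M_t}{\rm d}_T([(M,g)],[(M',g')])\stackrel{t\to0}{\longrightarrow}0 .
$$
\end{theorem}

The convergence is the theorem of \cite{BK}, and the rate is that of \cite{K}. What is new is the proof, which has three steps.
\begin{enumerate}
\item We attach the same disc to $M$ and $M'$. A dimension count and the maximum principle give a {\it conformal} embedding $\varphi$ of $M'$ into the extension of $M$.
\item Applying $\Lambda-\Lambda'$ to a Cauchy kernel, we bound $\varphi_{zz}/\varphi_z$ near $\Gamma$.
\item A reflection formula extends $\varphi|_\Gamma$ to a nearly conformal map $F:M\to\varphi(M')$, and $q=\varphi^{-1}\circ F$.
\end{enumerate}
We use no result of \cite{BKstab,BK,K}, nor the uniqueness theorem. The facts we quote are textbook theorems, none of which compares two surfaces. Closeness of traces in $C^k(\Gamma)$ is not needed either; in fact, it can fail on $\mathbb M_t$ (see the end of Section \ref{sec q}).
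\smallskip

$\bullet$\ Several ideas are borrowed. The description of holomorphic traces through $\Lambda$ comes from \cite{B}, and the idea of perturbing a holomorphic embedding comes from \cite{BKstab}. Describing a closed surface by Laurent series on a small circle is familiar from Krichever's construction \cite{SW}. The reflection formula is that of Becker \cite{Be} and Ahlfors \cite{A}.

\section{Preliminaries}

Throughout, $(M',g')\in\mathbb M_t$ and $t$ is small. The letter $c$ stands for various positive constants. These constants and the required smallness of $t$ depend only on $(M,g)$. Primes mark objects related to $M'$, and subscripts $z,\bar z$ denote derivatives.

\subsubsection*{Attaching a disc}

$\bullet$\ Choose a holomorphic coordinate $z$, smooth up to $\Gamma$, that identifies a collar of $\Gamma$ in $M$ with $\{a<|z|\le1\}$, where $1/2<a<1$. (One can take for $-\log|z|$ a Green function of $M$.) On $\Gamma$ we write $z=e^{i\theta}$. Fix a smooth cut-off function $\chi$ on $M$, supported in the collar and equal to $1$ for $a_1\le|z|\le1$, where $a<a_1<1$.

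Attaching the disc $D=\{1\le|z|\le\infty\}$ along $\Gamma$, we get two closed Riemann surfaces of genus $m$,
$$
X=M\cup D,\qquad X'=M'\cup D .
$$
For $X'$ this is the usual smooth sewing. Namely, by Borel's lemma, $z|_\Gamma$ has a smooth extension to $M'$ whose $\bar\partial$-derivative vanishes to infinite order on $\Gamma$. Together with $z|_D$, it gives a chart across $\Gamma$ in which the conformal structures of $M'$ and $D$ join smoothly. Isothermal coordinates then provide the complex atlas.

We put
$$
Y:=X\setminus\{\infty\},\qquad U:=\{a<|z|<\infty\}\subset Y,\qquad A:=\{1\le|z|\le3\},
$$
and treat points of $U$ as complex numbers. The annulus $A$ lies in both $X$ and $X'$.

\subsubsection*{Holomorphic functions}

$\bullet$\ For $h=\sum h_ne^{in\theta}$, the norm in $H^s=H^s(\Gamma;\mathbb C)$ is given by $\|h\|_s^2=\sum\max(1,|n|)^{2s}|h_n|^2$. Introduce the operators
$$
T:=\frac{dl}{d\theta}\Lambda+i\partial_\theta,\qquad T':=\frac{dl}{d\theta}\Lambda'+i\partial_\theta .
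$$
They are bounded from $H^s$ to $H^{s-1}$. By the Cauchy--Riemann equations, $T$ annihilates the traces of smooth holomorphic functions on $M$, and $T'$ does the same for $M'$. Also,
\begin{equation}\label{close}
\|(T-T')h\|_{s-1}\le ct\|h\|_s\qquad(s=0,1).
\end{equation}
For $s=1$ this is the hypothesis. The case $s=0$ is dual to it, since $T-T'$ is symmetric with respect to $d\theta$.
\smallskip

$\bullet$\ Let $N$ be either $2m+1$ or $-1$. Denote by $W_N$ the space of $h\in H^0$ with $h_n=0$ for $n>N$. Such an $h$ extends to $|z|>1$ as $\sum h_nz^n$. For $1<|z|\le3$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
|h(z)|\le c\|h\|_1,\qquad |h(z)|\le\frac{c\|h\|_0}{\sqrt{|z|-1}},\qquad |h_z(z)|\le\frac{c\|h\|_1}{\sqrt{|z|-1}} .
\end{equation}
Let $L_N$ be the space of holomorphic functions on $X\setminus\{\infty\}$ that are $O(|z|^N)$ at infinity, and let $L'_N$ be its analogue for $X'$. Taking traces on $\Gamma$, we regard both as subspaces of $W_N$. Note that $L_{-1}=\{0\}$, because $X$ is compact.

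\begin{lemma}\label{ell}
For $s=0,1$ and $h\in W_N\cap H^s$, one has
$$
{\rm dist}_{H^s}(h,L_N)\le c\|Th\|_{s-1}.
$$
\end{lemma}

This is an elliptic estimate on the fixed surface $M$; it is proved in Appendix \ref{App1}.

\subsubsection*{Holomorphic embeddings and the Cauchy kernel}

$\bullet$\ We use three classical facts.
\smallskip

(i) {\it Riemann--Roch theorem} (see \cite[Chapter 2]{GH}). For $N=2m+1$ one has $\dim L_N=\dim L'_N=m+2$, and the divisor $N\cdot\infty$ is very ample. Thus, if $1,w_1,\dots,w_{m+1}$ is a basis of $L_N$, then $\mathcal E=(w_1,\dots,w_{m+1})$ embeds $Y$ in $\mathbb C^{m+1}$ as a smooth affine algebraic curve. We fix $\mathcal E$ and a vector-valued polynomial $Q$ with $\mathcal E(Y)=Q^{-1}(0)$.
\smallskip

(ii) {\it Tubular neighbourhood theorem} of Docquier and Grauert (see \cite[Section VIII.C]{GR}). A closed complex submanifold of $\mathbb C^n$ is a holomorphic retract of an open neighbourhood. Thus there are an open set $\mathcal O\supset\mathcal E(Y)$ and a holomorphic map $\rho:\mathcal O\to Y$ with $\rho\circ\mathcal E={\rm id}$.
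\smallskip

(iii) {\it Cauchy kernel.} There is a function $\mathcal C(x,\zeta)$, holomorphic on $Y\times U$ off the diagonal $x=\zeta$, such that
$$
\mathcal C(z,\zeta)=\frac1{z-\zeta}+b(z,\zeta)\quad\text{on }U\times U,
$$
with $b$ holomorphic on all of $U\times U$. Indeed, this is an additive Cousin problem on the Stein manifold $Y\times U$, and every such problem is solvable \cite[Theorem 5.5.1]{H}.
\smallskip

$\bullet$\ Injectivity of our maps will follow from a version of the argument principle, proved in Appendix \ref{App2}.

\begin{lemma}\label{deg}
Let $S$ be a surface and $G:S\to Y$ a smooth map that embeds the circle $\partial S$. Suppose that $G$ is holomorphic or has positive Jacobian. Then $G(\partial S)$ bounds a unique compact domain in $Y$, and $G$ is a bijection of $S$ onto this domain.
\end{lemma}

\section{The map $q$}\label{sec q}

\subsection{Conformal embedding of $M'$ into $Y$}

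\begin{lemma}\label{emb}
There is an injective holomorphic map $\varphi:M'\cup A\to Y$ such that $\varphi(A)\subset U$ and
\begin{equation}\label{phi}
|\varphi(z)-z|\le ct,\qquad|\varphi_z(z)-1|\le\frac{ct}{\sqrt{|z|-1}}\qquad(1<|z|\le3).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=2m+1$, and let $P$ be the orthogonal projection in $H^1$ onto $L_N$. If $h\in L'_N$, then $T'h=0$, so Lemma \ref{ell} and (\ref{close}) give
$$
\|h-Ph\|_1\le c\|(T-T')h\|_0\le ct\|h\|_1 .
$$
Hence $\|h\|_1\le2\|Ph\|_1$, and $P:L'_N\to L_N$ is injective. By (i), it is bijective. (This is the only use of the equality of genera.) So we can put $w'_j:=P^{-1}w_j\in L'_N$, and then
\begin{equation}\label{E}
\|w'_j-w_j\|_1\le ct .
\end{equation}

Let $\mathcal E'=(w'_1,\dots,w'_{m+1})$. By (\ref{point}) and (\ref{E}), $|\mathcal E'-\mathcal E|\le ct$ on $A$. Since $Q\circ\mathcal E=0$, the bounds
$$
|\mathcal E'|\le c,\qquad|Q\circ\mathcal E'|\le ct
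$$
hold on $A$. By the maximum principle, they hold on $M'\cup A$. On the other hand, $|Q|$ is bounded away from zero on the compact set $\{\xi\in\mathbb C^{m+1}:|\xi|\le c\}\setminus\mathcal O$. Therefore $\mathcal E'(M'\cup A)\subset\mathcal O$ for small $t$, and we can define
$$
\varphi:=\rho\circ\mathcal E' .
$$
Near the compact set $\mathcal E(A)$, the map $\rho$ is a fixed holomorphic function with values in $U$, and $\varphi-z=\rho\circ\mathcal E'-\rho\circ\mathcal E$ on $A$. So (\ref{phi}) follows from (\ref{point}), (\ref{E}) and the chain rule. In particular, $\varphi$ is $C^1$-close to the identity on the circle $|z|=3$, and thus embeds it. By Lemma \ref{deg}, $\varphi$ is injective.
\end{proof}

Since $\Gamma$ lies in the interior of $M'\cup A$, the function $\varphi|_A$ is smooth up to $\Gamma$, and $\varphi_z\ne0$ on $A$, including $\Gamma$.

\subsection{Estimate of $\varphi$ near $\Gamma$}

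\begin{lemma}\label{pre}
For $1<|p|\le2$ one has
$$
\Big|\frac{\varphi_{zz}(p)}{\varphi_z(p)}\Big|\le\frac{ct}{|p|-1}.
$$
\end{lemma}

\begin{proof}
Put $\delta:=|p|-1$ and $\varepsilon:=t\delta^{-1/2}$, so that $t\le\varepsilon\le t/\delta$. No constant below depends on $p$. The functions
$$
w:=\mathcal C(\cdot,p),\qquad w':=\varphi_z(p)\,\mathcal C(\varphi(\cdot),\varphi(p))
$$
are meromorphic on $M\cup A$ and $M'\cup A$, respectively. As $\varphi$ is injective, each has just one pole, which is a simple pole at $p$ with residue $1$. Hence $Tw=T'w'=0$, and $r:=w'-w$ is holomorphic in $A$. Explicitly,
$$
r(z)=\Big[\frac{\varphi_z(p)}{\varphi(z)-\varphi(p)}-\frac1{z-p}\Big]+\Big[\varphi_z(p)\,b(\varphi(z),\varphi(p))-b(z,p)\Big].
$$
By (\ref{phi}), the second bracket is $O(\varepsilon)$ on $A$, and the first is $O(\varepsilon)$ on $|z|=3$. At $z=p$ the first bracket equals $-\varphi_{zz}(p)/(2\varphi_z(p))$. So it suffices to show that $|r(p)|\le ct/\delta$.

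Split the Laurent series as $r=r_++r_-$, where $r_-\in W_{-1}$ contains the negative powers. Since $|r|\le c\varepsilon$ on $|z|=3$, Cauchy's inequalities give $|r_+|\le c\varepsilon$ for $|z|\le2$. On $\Gamma$ we have
$$
Tr=Tw'=(T-T')(w+r),\qquad\|w\|_0\le c\delta^{-1/2},
$$
the latter because $\|(z-p)^{-1}\|_0^2=(|p|^2-1)^{-1}$. Now Lemma \ref{ell} with $N=-1$, $s=0$, and (\ref{close}) yield
\begin{align*}
\|r_-\|_0&\le c\|Tr-Tr_+\|_{-1}\le ct\|w+r\|_0+c\|r_+\|_0\\
&\le c\varepsilon+ct\|r_-\|_0 .
\end{align*}
For small $t$ this means $\|r_-\|_0\le c\varepsilon$. Then (\ref{point}) gives $|r_-(p)|\le c\varepsilon\delta^{-1/2}=ct/\delta$, and hence $|r(p)|\le ct/\delta$.
\end{proof}

\subsection{Construction of the global diffeomorphism $q$}

\begin{proof}[Proof of Theorem \ref{MT}]
For $z$ in the collar $\{a<|z|\le1\}$ of $M$, put $z^*:=1/\bar z$. Then $1\le|z^*|<2$ and $|z-z^*|\le2(|z^*|-1)$. Define
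$$
B(z):=\varphi(z^*)+(z-z^*)\,\varphi_z(z^*).
$$
This function is smooth up to $\Gamma$ and equals $\varphi$ there. Its derivatives are
$$
B_z=\varphi_z(z^*)\ne0,\qquad B_{\bar z}=-(z^*)^2(z-z^*)\,\varphi_{zz}(z^*),
$$
so $|B_{\bar z}/B_z|\le ct$ by Lemma \ref{pre}. Moreover, by (\ref{phi}),
$$
B(z)-z=[\varphi(z^*)-z^*]+(z-z^*)[\varphi_z(z^*)-1]=O(t).
$$
For $a<|z|\le a_1$, the point $z^*$ stays away from $\partial A$. By Cauchy's inequalities, the first derivatives of $B-z$ are also $O(t)$ there.

Define $F:M\to Y$ by $F:=z+\chi\cdot(B-z)$ in the collar and $F:={\rm id}$ elsewhere. It coincides with $B$ for $a_1\le|z|\le1$ and is $ct$-close to the identity in $C^1$ on the rest of $M$. Hence $F$ has positive Jacobian and $|\mu_F|\le ct$ on $M$.

Since $F|_\Gamma=\varphi|_\Gamma$ is an embedding, Lemma \ref{deg} shows that $F$ and $\varphi|_{M'}$ are diffeomorphisms onto the same domain of $Y$. Therefore
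$$
q:=\varphi^{-1}\circ F:\ M\to M'
$$
is an orientation preserving diffeomorphism with $q|_\Gamma={\rm id}$. As $\varphi$ is conformal, $K(q)=K(F)\le1+ct$.
\end{proof}

$\bullet$\ We close with a remark that is not used in the proof. In \cite{BKstab}, closeness of traces in higher norms is obtained by passing from $\|\Lambda-\Lambda'\|_{H^1\to L_2}$ to the norms $H^{s+1}\to H^s$. This passage is not uniform in $M'$, which is why we work with (\ref{E}) and Lemma \ref{pre} instead.

For example, let $(M,g)$ be the Euclidean unit disc and $f=z+ik^{-3}\,{\rm Im}\,z^k$ with large $k$. Let $M'$ be the same disc with a metric conformal to $f^*g$ that induces $d\theta$ on $\Gamma$. Then $\Lambda'$ is the DN map of an equation ${\rm div}(\sigma\nabla u)=0$ with $\|\sigma-I\|_{C^1}=O(1/k)$. By $H^2$-regularity, $\Lambda-\Lambda'$ is $O(1/k)$ from $H^{3/2}$ to $H^{1/2}$. By symmetry and interpolation, it is $O(1/k)$ from $H^1$ to $L_2$. The holomorphic function on $M'$ that \cite{BKstab} assigns to $z$ is $f$, whereas $\|f-z\|_{C^3(\Gamma)}\ge1$.

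\appendix

\section{Proof of Lemma \ref{ell}}\label{App1}

For smooth $h$ we have $Th=(\partial_{|z|}+i\partial_\theta)u^h=2\bar z\,u^h_{\bar z}$ on $\Gamma$. Let $v$ be the harmonic extension of $h$ to the unit disc. The same expression with $v$ in place of $u^h$ is
$$
T_0h:=\sum(|n|-n)h_ne^{in\theta}.
$$
The function $u^h-\chi v$ vanishes on $\Gamma$. Its Laplacian is supported in ${\rm supp}\,d\chi$, where each derivative of $v$ is bounded by a multiple of $\|h\|_{-1}$. By elliptic regularity, $T-T_0$ is continuous from $H^{-1}$ to $C^\infty(\Gamma)$. Since $|n|-n=2|n|$ for $n<0$, it follows that
$$
\|h\|_s\le c(\|Th\|_{s-1}+\|h\|_{-1}),\qquad h\in W_N\cap H^s .
$$
The inclusion $H^s\subset H^{-1}$ is compact, so $T:W_N\cap H^s\to H^{s-1}$ has closed range. Thus $c\|Th\|_{s-1}$ bounds the distance from $h$ to the kernel of this operator.

If $h$ is in the kernel, then $T_0h=(T_0-T)h$ is smooth, and hence so is $h$. The antiholomorphic form $\bar\partial u^h$ vanishes on $\Gamma$, and therefore on $M$. So $u^h$ and $\sum h_nz^n$ join across $\Gamma$ into an element of $L_N$. \qed

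\section{Proof of Lemma \ref{deg}}\label{App2}

For $y\notin G(\partial S)$, let $n(y)\ge0$ be the number of preimages of $y$, counted with multiplicity. Under either hypothesis, it is the degree of $G$ at $y$. So $n$ is locally constant and changes by one across the curve $G(\partial S)$. It vanishes outside the compact set $G(S)$, which is not all of $Y$.

The complement of the curve has at most two components, one adjacent to each side. Hence it has exactly two: one with $n=1$, which is relatively compact, and one with $n=0$, which is not. Finally, $G$ is an open map on the interior of $S$. If an interior point were mapped to the curve, then $G(S)$ would meet the component where $n=0$, which is impossible. So $G$ is a bijection onto the closure of the component where $n=1$. \qed

\end{document}
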